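\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\dT}{d_{\mathrm{T}}}
\newcommand{\iT}{i_{\mathrm{T}}}
\newcommand{\Fm}{\mathcal{F}_{(m)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\vf}[1]{\frac{\partial}{\partial #1}}
\newcommand{\sy}[1]{\langle #1\rangle}
\newcommand{\hook}{\mathbin{\lrcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The fundamental form of a homogeneous Lagrangian
in any number of independent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove the conjecture of Saunders and Crampin that the fundamental form of a
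homogeneous Lagrangian, of any order and in any number of independent variables,
is closed if and only if the Lagrangian is null. Homogeneity under linear changes
of parameter turns out to be sufficient. We also find an explicit formula for the
form, prove every step of the recovery formula, and determine exactly when the
form projects to a bundle of contact elements.
\\[1ex]
{\bf Keywords:} homogeneous Lagrangian, null Lagrangian, fundamental form,
Lepage equivalent\\[1ex]
{\bf MSC2020 Classification:} 58E30, 58A20
\end{abstract}

\section{Introduction}

A Lepage equivalent of a Lagrangian in $m$ independent variables is an $m$-form
which defines the same action, and whose exterior derivative has the
Euler-Lagrange form as its 1-contact part. If such a form is closed then the
Lagrangian is \emph{null}, meaning that its Euler-Lagrange form is zero. A rule
which assigns $m$-forms to Lagrangians has the \emph{closure property} if it
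yields a closed form for the null Lagrangians and for no others.

On a fibred manifold the Cartan form has this property when $m=1$, and so does
the form of Krupka~\cite{Krup} and Betounes~\cite{Bet} for first-order
Lagrangians. For higher orders there is a local construction due to Voicu, Garoiu
and Vasian~\cite{VGV}, a construction of Urban and Voln\'a~\cite{UV} for a class
of second-order Lagrangians with $m=2$, and a construction of
Saunders~\cite{SauLep} which becomes global once a connection is chosen.

For homogeneous, or parametric, problems there is a candidate which is global and
involves no choices. Here the Lagrangian is a function $L$ on the bundle
$\Fm^kE$ of $k$-th order $m$-frames of a manifold $E$. Using the canonical
homotopy operator $P$ of~\cite{SauHom}, Saunders and Crampin~\cite{SC} defined
vector-valued forms
\[
\Theta_0=L\,d^mt\,,\qquad \Theta_{q+1}=Pd\Theta_q\,,
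\]
of which the last, $\Theta_m$, is a scalar $m$-form called the \emph{fundamental
form}. They showed that it is closed if $L$ is null, and conjectured the converse
for homogeneous $L$. The difficulty is the opposite of that on a fibred manifold:
$\Theta_m$ does not contain the Lagrangian as a summand, and it is not clear that
it retains enough information about $L$. They reduced the conjecture to the
\emph{recovery formula}
\begin{equation}\label{rec}
\Theta_q=\frac1{m-q}\,\iT\Theta_{q+1}\,,\qquad 0\le q\le m-1\,,
\end{equation}
where $\iT$ is contraction with the total derivative. Their main theorem is the
case $q=1$, which together with the case $q=0$ proves the conjecture for $m\le2$.
The case $m=k=2$ had been treated in~\cite{Sau2}, and the case $k=1$, with $m$
arbitrary, in~\cite{CS2} (see also~\cite{SauMini}). We know of no earlier result
covering $m\ge3$ and $k\ge2$.

In this paper we prove both the conjecture and the whole of~(\ref{rec}), for all
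$m$ and $k$. The closure property holds under a much weaker hypothesis than the
one conjectured. It is enough that a \emph{linear} change of parameters with
positive determinant should multiply $L$ by the $w$-th power of that determinant,
where $w$ is any real number other than $0,-1,\ldots,1-m$; for each of these $m$
values the property fails. The same argument applies to forms of higher degree,
and so also expresses the Helmholtz conditions as the closure of a single form.
For Lagrangians with no homogeneity at all we give a necessary and sufficient
condition for $\Theta_m$ to be closed.

We also settle a second matter discussed in~\cite{SC}, the projectability of
$\Theta_m$ to a bundle of oriented contact elements. For $m=2$ the form is
projectable exactly when both $L$ and its Euler-Lagrange form have order at most
two. For $m\ge3$ one further condition, a symmetry of the Hessian of $L$, is
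needed.

Section~2 sets out the operators we use. The conjecture is proved in Section~3,
by working modulo total divergences. In Section~4 we express each $\Theta_q$ as
an integral over a $q$-simplex. This leads to the recovery formula in Section~5
and to the projectability theorem in Section~6. Section~7 discusses some
consequences.

\section{Homogeneous variational problems}

Let $E$ be a manifold of dimension $n\ge m$, and let $\Fm^kE$ be the manifold of
$k$-jets at $0$ of immersions $\R^m\to E$. Coordinates $u^\alpha$ on $E$ induce
coordinates $u^\alpha_I$ on $\Fm^kE$, where $I$ is a multi-index with entries
$I(j)$; the multi-index $1_j$ has a single $1$ in the $j$-th place. Repeated
ordinary indices are summed. We identify a form with its pull-backs to frame
bundles of higher order, and allow it to be defined only over an open subset.

The total derivatives and vertical endomorphisms, normalized as
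in~\cite{SauHom}, are the globally defined objects
\[
\mathrm{T}_j=\sum_I u^\alpha_{I+1_j}\vf{u^\alpha_I}\,,\qquad
S^i=\sum_I (I(i)+1)\vf{u^\alpha_{I+1_i}}\otimes du^\alpha_I\,.
\]
We write $i^I_j$ and $d^I_j$ for the contraction and the Lie derivative with
respect to $\Delta^I_j=S^I(\mathrm{T}_j)$, omitting $I$ when it is zero, and
$d_K$ for an iterated total derivative. The derivation of degree zero determined
by the composite tensor $S^I$ is denoted by $\St^I$, so that $\St^0$ multiplies
an $r$-form by $r$. An ordinary superscript $i$ stands for $1_i$. On forms we
put $S^i=\St^i$, and $S^I$ means an iterate of these operators.

We shall make constant use of the Fr\"olicher-Nijenhuis derivations
\[
D^J=\St^Jd-d\St^J
=\sum_I\frac{(I+J)!}{I!}\,du^\alpha_I\wedge\vf{u^\alpha_{I+J}}\,,
\]
where the partial derivative acts on the coefficients of a form. Thus $D^0=d$,
and $D^1,\ldots,D^m$ are the operators with $|J|=1$. The operator $D^J$ does not
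raise the order of a form, and it annihilates forms of order less than $|J|$. A
function $f$ has order at most $l$ exactly when $D^Jf=0$ for all $|J|=l+1$.

\begin{lemma}\label{comm}
The following graded commutation relations hold:
\begin{align*}
[D^I,D^J]&=0\,, & [\St^I,D^J]&=D^{I+J}\,,\\
[d^I_j,D^J]&=-J(j)\,D^{I+J-1_j}\,, &
[i^I_j,D^J]&=d^{I+J}_j+J(j)\,\St^{I+J-1_j}\,,\\
[S^i,d_j]&=\delta^i_j\,\St^0\,, & [i^I_j,d_l]&=I(l)\,i^{I-1_l}_j\,.
\end{align*}
\end{lemma}

\begin{proof}
Both sides of each relation are derivations, so it is enough to compare them on
the coefficients of the formal series $u=\sum u^\alpha_It^I/I!$ and
$du=\sum du^\alpha_I\,t^I/I!$. With $\partial_j=\partial/\partial t^j$, the
operators act as follows.
\[
\begin{array}{c|cccc}
 & d^I_j & i^I_j & \St^I & D^I\\ \hline
u & t^I\partial_ju & 0 & 0 & t^Idu\\
du & t^I\partial_jdu & t^I\partial_ju & t^Idu & 0
\end{array}
\]
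For example, $[i^I_j,D^J]$ sends $u$ to $t^{I+J}\partial_ju$ and $du$ to
$t^I\partial_j(t^Jdu)$, which gives the fourth relation. The others are read from
the table in the same way.
\end{proof}

We write $\phi\equiv0$ if the form $\phi$ is a total divergence $d_j\psi^j$. This
relation is preserved by $d$ and by each $i_j$, because they commute with total
derivatives. In a chart, the Euler operator
\[
\Eu_\alpha\phi=\sum_I(-1)^{|I|}d_I\Bigl(\vf{u^\alpha_I}\hook\phi\Bigr)
\]
annihilates divergences. Indeed, the commutator of contraction by
$\partial/\partial u^\alpha_I$ with $d_j$ is contraction by
$\partial/\partial u^\alpha_{I-1_j}$, or zero if $I(j)=0$, so that the sum
telescopes. The Euler-Lagrange form of any function $L$ is
\begin{equation}\label{EL}
\ve=\ve_\alpha\,du^\alpha=\sum_J\frac{(-1)^{|J|}}{J!}\,d_JD^JL\,,\qquad
\ve_\alpha=\Eu_\alpha dL\,.
\end{equation}
The two expressions agree because $D^JL=S^JdL$, and on 1-forms the operator
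$\sum(-1)^{|J|}d_JS^J/J!$ annihilates divergences and fixes
$\ve_\alpha du^\alpha$. It follows that $L$ is null if and only if $dL\equiv0$.

We say that a form $\phi$ has \emph{weight} $w\in\R$ if
$d^i_j\phi=w\,\delta^i_j\phi$. A Lagrangian is \emph{homogeneous}~\cite{CS1} if
it has weight $1$ and, in addition, $d^I_jL=0$ for $|I|\ge2$.

Let $\Omega^{r,s}$ be the space of $r$-forms with values in
$\bigwedge^s\R^{m*}$. Write $dt^j$ for the standard basis of $\R^{m*}$, put
$d^mt=dt^1\wedge\cdots\wedge dt^m$, and let $\kappa_v=v^j\kappa_j$ denote
contraction of the values with $v\in\R^m$. Operators on scalar forms act
componentwise, and commute with operators on the values. Put
\[
\dT=dt^j\wedge d_j\,,\qquad \iT=dt^j\wedge i_j\,,\qquad S=S^j\kappa_j\,,
\]
and, for $r\ge1$, define $P:\Omega^{r,s}\to\Omega^{r,s-1}$ by
\begin{equation}\label{P}
P=\sum_J\frac{(-1)^{|J|}(m-s)!\,|J|!}{r^{|J|+1}(m-s+|J|+1)!\,J!}\;d_JS^J\circ S\,.
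\end{equation}
The main theorem of~\cite{SauHom} states that
\begin{equation}\label{hom}
\dT P+P\dT=\mathrm{id}\quad\text{on }\Omega^{r,s}\,,\qquad r\ge1\,,\quad 0\le s<m\,,
\end{equation}
where $P=0$ for $s=0$.

\begin{lemma}\label{SP}
We have $SP=0$. If $\Psi\in\Omega^{r,s}$, with $r\ge1$, satisfies $S\Psi=0$, then
$P\Psi=0$; if also $s<m$ then $P\dT\Psi=\Psi$.
\end{lemma}

\begin{proof}
The $S^i$ commute, so that $S\circ S=0$. Put
$\mathfrak{D}_l=\sum_{|J|=l}d_JS^J/J!$ and $\mathfrak{D}_{-1}=0$. On $r$-forms
Lemma~\ref{comm} gives $S\mathfrak{D}_l=(\mathfrak{D}_l+r\mathfrak{D}_{l-1})S$.
As $P$ is a linear combination of the operators $\mathfrak{D}_lS$, we obtain
$SP=0$. The other statements follow from~(\ref{P}) and~(\ref{hom}).
\end{proof}

\section{The closure property}

We start from a scalar $r$-form $\phi$, with $r\ge0$, and put
\[
\Phi_q=(Pd)^q(\phi\otimes d^mt)\in\Omega^{r+q,m-q}\,.
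\]
When $\phi=L$ these are the forms $\Theta_q$. The first lemma is the diagram
chase of~\cite[Section~3]{SC}.

\begin{lemma}\label{easy}
If $d\phi\equiv0$ then $d\Phi_m=0$.
\end{lemma}

\begin{proof}
We have $d\Phi_0=\dT\Psi$ for some $\Psi$, so that
$\dT\Phi_1=\dT P\dT\Psi=d\Phi_0$ by~(\ref{hom}). If $\dT\Phi_q=d\Phi_{q-1}$ then
$\dT d\Phi_q=0$, and hence $d\Phi_q=\dT Pd\Phi_q$. The right-hand side is
$\dT\Phi_{q+1}$ for $q<m$, and zero for $q=m$.
\end{proof}

For the converse we need to know $\Phi_m$ only up to a divergence.

\begin{lemma}\label{lead}
If $S^i\phi=0$ for all $i$ then
\[
\Phi_m\equiv\frac{r!}{(r+m)!}\,D^m\cdots D^1\phi\,.
\]
\end{lemma}

\begin{proof}
Put $Q=Sd-dS=D^j\kappa_j$ and $\Psi_q=Q^q\Phi_0$. Since
\[
SQ+QS=[S^i,D^j]\kappa_i\kappa_j=D^{1_i+1_j}\kappa_i\kappa_j=0\,,
\]
we have $S\Psi_q=0$ for every $q$, and so $\Psi_{q+1}=Sd\Psi_q$. We claim that
\[
R_q=\Phi_q-c_q\Psi_q\equiv0\,,\qquad\text{where}\quad c_q=\frac{r!}{q!\,(r+q)!}\,.
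\]
Certainly $R_0=0$. Suppose that $R_q\equiv0$, with $q<m$; we first show that
$SdR_q\equiv0$. This is trivial for $q=0$. For $q\ge1$ write $R_q=d_jR^j$. By
Lemmas~\ref{SP} and~\ref{comm},
\[
0=SR_q\equiv(r+q)\,\kappa_jR^j\,,
\]
so that $\kappa_jR^j\equiv0$, and therefore
\[
SdR_q=Sd_j\,dR^j\equiv(r+q+1)\,d(\kappa_jR^j)\equiv0\,.
\]
Every term of~(\ref{P}) with $J\ne0$ is a divergence, and so
\[
\Phi_{q+1}\equiv\frac{Sd\Phi_q}{(r+q+1)(q+1)}
\equiv\frac{c_q\,Sd\Psi_q}{(r+q+1)(q+1)}=c_{q+1}\Psi_{q+1}\,.
\]
This proves the claim. Finally $\Psi_m=m!\,D^m\cdots D^1\phi$, because the $D^j$
anticommute and $\kappa_m\cdots\kappa_1d^mt=1$.
\end{proof}

The next lemma extends to higher order the classical Cayley identity
\[
\det(\partial/\partial X)\,(\det X)^w=w(w+1)\cdots(w+m-1)\,(\det X)^{w-1}
\]
for an $m\times m$ matrix $X$; see~\cite{CSS} for its history and for proofs
using anticommuting variables.

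\begin{lemma}\label{cayley}
If the $r$-form $\phi$ has weight $w$, and $i_j\phi=0$ for all $j$, then
\[
i_1\cdots i_m\,D^m\cdots D^1\phi=(w+r)(w+r+1)\cdots(w+r+m-1)\,\phi\,.
\]
\end{lemma}

\begin{proof}
Put $\psi_0=\phi$ and $\psi_q=D^q\cdots D^1\phi$. Suppose that $i_j\psi_{q-1}=0$
for $j\ge q$, as is the case when $q=1$. For such $j$ the operator $d^q_j$
commutes with $D^1,\ldots,D^{q-1}$, by Lemma~\ref{comm}, and hence
\[
i_j\psi_q=[i_j,D^q]\,\psi_{q-1}=(d^q_j+\delta^q_j\St^0)\,\psi_{q-1}
=\delta^q_j\,(w+r+q-1)\,\psi_{q-1}\,.
\]
The cases $j>q$ continue the induction, and the cases $j=q$ give the result.
\end{proof}

\begin{theorem}\label{closure}
Let $\phi$ be an $r$-form of any order and of weight $w$, with $S^j\phi=0$ and
$i_j\phi=0$ for all $j$. If $w+r\notin\{0,-1,\ldots,1-m\}$, then $d\Phi_m=0$ if
and only if $d\phi\equiv0$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lead} and~\ref{cayley} we have $i_1\cdots i_m\Phi_m\equiv c\,\phi$
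for a constant $c\ne0$. As $i_jd+di_j=d_j$, it follows that
\[
i_1\cdots i_m\,d\Phi_m\equiv(-1)^m\,d\,i_1\cdots i_m\Phi_m\equiv(-1)^mc\,d\phi\,.
\]
Thus $d\Phi_m=0$ implies $d\phi\equiv0$. The converse is Lemma~\ref{easy}.
\end{proof}

For a function the conditions $S^j\phi=0$ and $i_j\phi=0$ are automatic, and we
obtain the conjecture of~\cite{SC} in a stronger form.

\begin{corollary}\label{conj}
Let $L$ be a Lagrangian on $\Fm^kE$, with $m$ and $k$ arbitrary, of weight
$w\notin\{0,-1,\ldots,1-m\}$. Then $L$ is null if and only if $d\Theta_m=0$. In
particular, this holds for every homogeneous Lagrangian.\qed
\end{corollary}

For $r=1$ the theorem applies to any form $\phi=\phi_\alpha du^\alpha$ of weight
$1$ with $u^\alpha_j\phi_\alpha=0$, and so to the source form of any parametric
system of equations. The condition $d\phi\equiv0$ is then the Helmholtz condition
for local variationality~\cite[Section~5.4]{Olv}, which is therefore equivalent
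to the closure of the $(m+1)$-form $\Phi_m$.

\section{A formula for the fundamental form}

To obtain exact identities we must keep track of the divergences. Throughout this
section $L$ is an arbitrary function on $\Fm^kE$.

A \emph{symbol of degree $q$} is a formal power series $F(p;v_1,\ldots,v_q)$ in
vectors $v_a\in\R^m$, whose coefficients are polynomials in a covector
$p=p_jdt^j$ with values in $\bigwedge\R^{m*}$. For a scalar form $\phi$ we define
$\sy{F}_\phi$ by linearity from
\[
\sy{p_K\,v_1^{J_1}\cdots v_q^{J_q}}_\phi=\frac1{q!}\,d_KD^{J_1}\cdots D^{J_q}\phi\,,
\]
where $p_K$ and $v^J$ denote monomials. Only finitely many terms contribute. We
omit the subscript when $\phi=L$, and often label the vectors in a symbol of
degree $q+1$ as $v_0,\ldots,v_q$. Since the $D^J$ anticommute, permuting the
vectors multiplies $\sy F_\phi$ by the sign of the permutation. We call $F$
\emph{skew} if it is skew-symmetric in the vectors.

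If $A^J$ denotes either $D^J$ or $i^J_j$, then $[A^J,d_l]=J(l)A^{J-1_l}$. Hence,
for a polynomial $g(p)$,
\begin{equation}\label{move}
A^J\,g(d_1,\ldots,d_m)=\sum_{M\le J}\binom JM(\partial_p^Mg)(d_1,\ldots,d_m)\,A^{J-M}\,.
\end{equation}
In terms of symbols, moving the total derivatives to the left of $A^J$ replaces
$v^J$ by the operator $(v+\partial_p)^J$.

\begin{lemma}\label{rules}
If $F$ is a skew symbol of degree $q$ then
\begin{align*}
\dT\sy F&=\sy{p\wedge F}\,,\\
d\sy F&=\Bigl\langle\sum_{a=0}^q(-1)^aF(p;v_0,\ldots,\widehat{v_a},\ldots,v_q)\Bigr\rangle\,,\\
S^i\sy F&=\Bigl\langle\Bigl(q\vf{p_i}+\sum_{a=1}^qv_a^i\Bigr)F\Bigr\rangle\,.
\end{align*}
\end{lemma}

\begin{proof}
The first formula is immediate. As $d=D^0$, the form $d\sy F$ is given by
$(q+1)F(p;v_1,\ldots,v_q)$ regarded as a symbol in $v_0,\ldots,v_q$, and
skew-symmetrizing gives the second. The third follows from
$[S^i,d_j]=\delta^i_j\St^0$, $[S^i,D^J]=D^{J+1_i}$ and $S^iL=0$.
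\end{proof}

\begin{lemma}\label{plus}
For a symbol $f$ of degree $q$ put
\[
f^+(p;v_0,\ldots,v_q)=e^{-p\cdot v_0}f(p;v_1-v_0,\ldots,v_q-v_0)\,.
\]
Then $\sy f_\ve=(-1)^q(q+1)\sy{f^+}$. If $f^+$ is skew then also
$\Eu_\alpha\sy{f^+}=\sy{f|_{p=0}}_{\ve_\alpha}$.
\end{lemma}

\begin{proof}
By~(\ref{EL}) we have $\ve=\sy{e^{-p\cdot v_0}}$. Apply $D^{J_1}\cdots D^{J_q}$
and use~(\ref{move}); each $v_a^{J_a}$ is replaced by $(v_a-v_0)^{J_a}$. Bringing
$v_0$ from the last place to the first gives the sign $(-1)^q$, and the change of
degree gives the factor $q+1$.

For the second statement put $F=f^+|_{p=0}$, so that $\sy{f^+}\equiv\sy F$. Fix
$\alpha$, and write
\[
L^J=J!\,\pd L{u^\alpha_J}\,,\qquad
\sy{p_K\,v_0^{J_0}\cdots v_q^{J_q}}'=\frac1{q!}\,d_KD^{J_1}\cdots D^{J_q}L^{J_0}\,.
\]
The coordinate formula for $D^J$ shows that
\[
\vf{u^\alpha_I}\hook D^{J_0}\cdots D^{J_q}L
=\frac1{I!}\sum_{a=0}^q(-1)^aD^{J_0}\cdots\widehat{D^{J_a}}\cdots D^{J_q}L^{I+J_a}\,.
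\]
As $F$ is skew, the $q+1$ terms contribute equally, and so
$\Eu_\alpha\sy F=\sy{e^{-p\cdot v_0}F}'$. On the other hand
$\ve_\alpha=\sum(-1)^{|I|}d_IL^I/I!$, and using~(\ref{move}) as before we find
that $\sy{f|_{p=0}}_{\ve_\alpha}=\sy{e^{-p\cdot v_0}F}'$ as well.
\end{proof}

The symbols we need are obtained by integrating over affine simplices, the device
familiar from the comparison of de~Rham and Alexander-Spanier cochains. Let
$\Sigma_q$ be the standard simplex, with barycentric coordinates
$\lambda_0,\ldots,\lambda_q$ and measure $d\lambda=d\lambda_1\cdots d\lambda_q$.
Put $z=\sum_a\lambda_av_a$ and
\[
W(v_0,\ldots,v_q)=\Bigl(\int_{\Sigma_q}e^{-p\cdot z}\,d\lambda\Bigr)\,
\kappa_{v_1-v_0}\cdots\kappa_{v_q-v_0}\,d^mt\,.
\]
Thus $W(v_0)=e^{-p\cdot v_0}d^mt$, and $W=0$ when $q>m$. The integral is
symmetric in $v_0,\ldots,v_q$, and
\begin{equation}\label{wedge}
\kappa_{v_1-v_0}\cdots\kappa_{v_q-v_0}
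=\sum_{a=0}^q(-1)^a\kappa_{v_0}\cdots\widehat{\kappa_{v_a}}\cdots\kappa_{v_q}\,,
\end{equation}
so $W$ is skew. Stokes' theorem takes the following form.

\begin{lemma}\label{stokes}
For $q\ge1$,
\[
p\wedge W(v_0,\ldots,v_q)=-\sum_{a=0}^q(-1)^aW(v_0,\ldots,\widehat{v_a},\ldots,v_q)\,.
\]
\end{lemma}

\begin{proof}
Let $h$ be the integral in the definition of $W$, and let $h_a$ be the
corresponding integral with $v_a$ omitted. Integrating
$-\partial e^{-p\cdot z}/\partial\lambda_a$ gives $p\cdot(v_a-v_0)\,h=h_a-h_0$ for
$a\ge1$. The anticommutator of $p\,\wedge$ and $\kappa_v$ is $p\cdot v$, and
$p\wedge d^mt=0$, so that
\[
p\wedge W=\sum_{a=1}^q(-1)^{a-1}(h_a-h_0)\,
\kappa_{v_1-v_0}\cdots\widehat{\kappa_{v_a-v_0}}\cdots\kappa_{v_q-v_0}\,d^mt\,.
\]
The terms in $h_a$ are the required terms with $a\ge1$. By~(\ref{wedge}), those
in $h_0$ add up to $-W(v_1,\ldots,v_q)$.
\end{proof}

In agreement with~\cite[Lemma~3.1]{SC} we put
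$\ce_q=(-1)^q(d\Theta_q-\dT\Theta_{q+1})$, where $\Theta_{m+1}=0$. In particular
$\ce_m=(-1)^md\Theta_m$.

\begin{theorem}\label{formula}
For any Lagrangian $L$, and for $0\le q\le m$,
\begin{align*}
\Theta_q&=\sy{W(0,v_1,\ldots,v_q)}\,,\\
\ce_q&=(-1)^q\sy{W(v_0,\ldots,v_q)}=\frac1{q+1}\sy{W(0,v_1,\ldots,v_q)}_\ve\,.
\end{align*}
In particular, writing $J=J_1+\cdots+J_m$,
\begin{equation}\label{explicit}
\Theta_m=\sum_{|J_1|,\ldots,|J_m|<k}\frac{(-1)^{|J|}}{(m+|J|)!}
\Bigl(\prod_{a=1}^m\frac{|J_a|!}{J_a!}\Bigr)\,
d_J\,D^{J_m+1_m}\cdots D^{J_1+1_1}L\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $X_q=\sy{W(0,v_1,\ldots,v_q)}$ and $Y_q=\sy{W(v_0,\ldots,v_q)}$.
Lemma~\ref{stokes}, applied to the vertices $0,v_0,\ldots,v_q$, together with
Lemma~\ref{rules}, gives
\begin{equation}\label{XY}
dX_q=\dT X_{q+1}+Y_q\,.
\end{equation}
By Lemma~\ref{rules}, applying $S$ to $X_q$ inserts $\kappa_y$ under the integral
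sign, where $y=v_1+\cdots+v_q-qz$. This vector is a linear combination of
$v_1,\ldots,v_q$, so $SX_q=0$. For $Y_q$ the corresponding vector is
$v_0+\cdots+v_q-(q+1)z$, a linear combination of the $v_a-v_0$, so $SY_q=0$.
Lemma~\ref{SP} and~(\ref{XY}) now show that $PdX_q=X_{q+1}$ for $q<m$. As
$X_0=\Theta_0$, we conclude that $X_q=\Theta_q$ and $Y_q=(-1)^q\ce_q$. The second
expression for $\ce_q$ comes from Lemma~\ref{plus}, because
$W(0,v_1,\ldots,v_q)^+=W(v_0,\ldots,v_q)$.

To obtain~(\ref{explicit}), expand the exponential and use Dirichlet's integral
\[
\int_{\Sigma_m}\lambda_1^{l_1}\cdots\lambda_m^{l_m}\,d\lambda
=\frac{l_1!\cdots l_m!}{(m+l_1+\cdots+l_m)!}\,;
\]
the $m!$ terms of the determinant $\kappa_{v_1}\cdots\kappa_{v_m}d^mt$ contribute
equally.
\end{proof}

\begin{corollary}\label{order}
The fundamental form has order at most $(m+1)k-m$. When $n\ge2m$ this order is
attained by a homogeneous Lagrangian.
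\end{corollary}

\begin{proof}
In~(\ref{explicit}) we have $|J|\le m(k-1)$, which gives the bound. Now take
coordinates $x^1,\ldots,x^m,y^1,\ldots,y^{n-m}$, put $K=(k-1)1_1$, and let $L$ be
the homogeneous Lagrangian corresponding to the Lagrangian form
\[
y^1_{K+1_1}\prod_{a=1}^my^a_{K+1_a}\;dx^1\wedge\cdots\wedge dx^m\,.
\]
On the frames with $x^i_j=\delta^i_j$ and $x^i_I=0$ for $|I|\ge2$, the function
$L$ equals the displayed monomial, and the total derivatives are tangent to this
set of frames. There, only the term $J_1=\cdots=J_m=K$ of~(\ref{explicit})
contributes to the coefficient of $dy^1\wedge\cdots\wedge dy^m$. That coefficient
is a non-zero multiple of $y^1_{(m+1)K+1_1}$, which has order $(m+1)k-m$.
\end{proof}

We can now say when $\Theta_m$ is closed without any hypothesis on $L$.

\begin{theorem}\label{criterion}
For an arbitrary Lagrangian, $d\Theta_m=0$ if and only if, in each chart,
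$D^m\cdots D^1\ve_\alpha=0$ for every $\alpha$.
\end{theorem}

\begin{proof}
Theorem~\ref{formula} and Lemma~\ref{plus} give
$m!\,\Eu_\alpha d\Theta_m=D^m\cdots D^1\ve_\alpha$, so the condition is
necessary.

Conversely, the condition says that $\sy{V}_{\ve_\alpha}=0$, where
$V=\det(v_1,\ldots,v_m)$. If $F$ is independent of $p$ then, by Lemma~\ref{comm},
applying $\St^M$ to $\sy F_{\ve_\alpha}$ multiplies $F$ by the power sum
$\sum_av_a^M$. These power sums generate the algebra of polynomials symmetric in
$v_1,\ldots,v_m$: the symmetrization of a monomial involving $l$ of the vectors
differs from a multiple of a product of $l$ power sums by symmetrized monomials
involving fewer vectors. Hence
$\sy{gV}_\ve=\sy{gV}_{\ve_\alpha}\wedge du^\alpha=0$ for every symmetric
polynomial $g$. The coefficient of each $p_K$ in $W(0,v_1,\ldots,v_m)$ has the
form $gV$, so $\ce_m=0$ by Theorem~\ref{formula}.
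\end{proof}

None of the weights excluded in Corollary~\ref{conj} can be admitted. Take
$E=\R^m$ and $L=u^1\,|\det(u^\alpha_j)|^w$, with $w\in\{0,-1,\ldots,1-m\}$. This
Lagrangian has weight $w$. By~(\ref{explicit}), $\Theta_m=D^m\cdots D^1L/m!$ is a
multiple of $du^1\wedge\cdots\wedge du^m$, and so it vanishes by
Lemma~\ref{cayley}. But $L$ is not null, as $\ve_1=1-w$ at the jet of the
identity map. Nor is it enough, for $m\ge2$, to assume only the scaling condition
$d^j_jL=mL$: the Lagrangian $(u^1_1)^m$ satisfies it, is not null, and has
$\Theta_m=0$.

\section{The recovery formula}

From now on $L$ is homogeneous. We first describe the effect of the contractions
$i^I_j$ on symbols.

\begin{lemma}\label{contract}
If $F(p;v,v_1,\ldots,v_q)$ is a skew symbol of degree $q+1$ then
\[
i^I_j\sy F=\Bigl\langle\,\sum_{b=1}^q\Bigl[(v+\partial_p)^I\pd F{v^j}\Bigr]_{v=v_b}
+\Bigl[\nabla_j(v+\partial_p)^IF\Bigr]_{v=0}\Bigr\rangle\,,
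\]
where $\nabla_j=p_j+\partial/\partial v^j+\sum_{b=1}^q\partial/\partial v_b^j$.
\end{lemma}

\begin{proof}
By~(\ref{move}) it is enough to consider $F$ independent of $p$, in which case
$(v+\partial_p)^I$ is simply $v^I$. Write $v_0$ for $v$. By Lemma~\ref{comm},
\[
i^I_jD^{J_0}\cdots D^{J_q}L
=\sum_{a=0}^q(-1)^aD^{J_0}\cdots D^{J_{a-1}}B_aD^{J_{a+1}}\cdots D^{J_q}L\,,
\]
where $B_a=d_j^{I+J_a}+J_a(j)\St^{I+J_a-1_j}$, and
\[
[B_a,D^{J_b}]=\bigl(J_a(j)-J_b(j)\bigr)D^{I+J_a+J_b-1_j}\,.
\]
Move each $B_a$ to the right until it acts on $L$. This produces one commutator
term for each pair $a<b$, and one final term for each $a$. When expressed by
symbols of degree $q$, all these terms carry the factor $q!/(q+1)!=1/(q+1)$.

Apart from this factor, the symbol of the term belonging to $a<b$ is
\[
(-1)^a\Bigl[v_b^I\Bigl(\pd F{v_a^j}-\pd F{v_b^j}\Bigr)\Bigr]_{v_a=v_b}\,.
\]
As $F$ is skew, the two derivatives are negatives of each other where $v_a=v_b$,
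and moving $v_a$ to the first place absorbs the sign. After the remaining vectors
are renumbered as $v_1,\ldots,v_q$, the symbol is therefore $2H_b$, where
$H_b=[v^I\partial F/\partial v^j]_{v=v_b}$. Interchanging $v_b$ and $v_c$ takes
$H_b$ to $-H_c$, so $\sy{H_b}$ is independent of $b$. There are $q(q+1)/2$ pairs,
and thus the commutator terms contribute $\sum_b\sy{H_b}$ in total.

The $q+1$ final terms contribute equally, again because $F$ is skew, and this
cancels the factor $1/(q+1)$. The one with $a=0$ is
$D^{J_1}\cdots D^{J_q}d_j^{I+J_0}L$. By homogeneity $d^M_jL$ equals $d_jL$ if
$M=0$, equals $L$ if $M=1_j$, and vanishes otherwise. After moving $d_j$ to the
left, the first case gives the symbol
$(p_j+\sum_b\partial/\partial v^j_b)[v^IF]_{v=0}$. The second gives
$[\partial(v^IF)/\partial v^j]_{v=0}$. Their sum is $[\nabla_j(v^IF)]_{v=0}$.
\end{proof}

Let $W^I(v_0,\ldots,v_q)$ be the skew symbol obtained from $W(v_0,\ldots,v_q)$ by
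inserting, under the integral sign, the central moment
\[
\mu^I=\sum_{b=0}^q\lambda_b(v_b-z)^I\,.
\]
Note that $\mu^0=1$, and that $\mu^I=0$ when $|I|=1$.

\begin{theorem}\label{moments}
If $L$ is homogeneous then, for $0\le q\le m-1$ and for every $I$,
\[
i^I_j\Theta_{q+1}=\kappa_j\sy{W^I(0,v_1,\ldots,v_q)}\,,\qquad
i^I_j\ce_{q+1}=(-1)^q\kappa_j\sy{W^I(v_0,\ldots,v_q)}\,.
\]
\end{theorem}

\begin{proof}
Put $G=W(v,v_0,\ldots,v_q)$. This is the product of an integral over
$\Sigma_{q+1}$ with
\[
\kappa_{v_0-v}\,\omega\,,\qquad\text{where}\quad
\omega=\kappa_{v_1-v_0}\cdots\kappa_{v_q-v_0}\,d^mt\,.
\]
The factor $\kappa_{v_0-v}\,\omega$ vanishes at $v=v_b$, and its derivative with
respect to $v^j$ is $-\kappa_j\omega$. At $v=v_b$ the integrand depends on the
barycentric coordinates of $v$ and $v_b$ only through their sum, so that the
integral becomes $\int_{\Sigma_q}\lambda_be^{-p\cdot z}d\lambda$. Under the
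integral sign $\partial_p$ acts as multiplication by $-z$. Summing over $b$, we
obtain
\begin{equation}\label{key}
\sum_{b=0}^q\Bigl[(v+\partial_p)^I\pd G{v^j}\Bigr]_{v=v_b}
=-\kappa_jW^I(v_0,\ldots,v_q)\,.
\end{equation}

By Theorem~\ref{formula}, $\Theta_{q+1}=\sy F$ where
$F=W(0,v,v_1,\ldots,v_q)=-G|_{v_0=0}$. This symbol vanishes at $v=0$, so the last
term in Lemma~\ref{contract} reduces to
$[(v+\partial_p)^I\partial F/\partial v^j]_{v=0}$. It thus supplies the term
$b=0$ in~(\ref{key}), and the first formula follows.

Similarly $\ce_{q+1}=(-1)^{q+1}\sy G$. Translating all of $v,v_0,\ldots,v_q$ by a
vector $c$ multiplies $(v+\partial_p)^IG$ by $e^{-p\cdot c}$, so this symbol is
annihilated by $\nabla_j$. The last term in Lemma~\ref{contract} is therefore
zero, and~(\ref{key}) gives the second formula.
\end{proof}

\begin{corollary}\label{recovery}
For a homogeneous Lagrangian of any order, and for $0\le q\le m-1$,
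\[
i_j\Theta_{q+1}=\kappa_j\Theta_q\,,\qquad i_j\ce_{q+1}=\kappa_j\ce_q\,.
\]
Consequently the recovery formula~{\rm(\ref{rec})} holds for every $q$, and
\[
i_1\cdots i_m\Theta_m=L\,,\qquad i_1\cdots i_m\,d\Theta_m=(-1)^m\ve\,.
\]
\end{corollary}

\begin{proof}
Take $I=0$ in the theorem. The operator $dt^j\wedge\kappa_j$ acts on
$\bigwedge^{m-q}\R^{m*}$ as multiplication by $m-q$, which gives~(\ref{rec}). The
last two identities follow by iteration, since $\ce_0=\ve\otimes d^mt$ and
$\kappa_m\cdots\kappa_1d^mt=1$.
\end{proof}

\section{Projectability}

The bundle $J^l_+(E,m)$ of oriented contact elements is the quotient of $\Fm^lE$
by the orientation-preserving changes of parameter. The fibres of the quotient
map are connected, and their tangent spaces are spanned by the $\Delta^I_j$ with
$|I|\ge1$. We take the domain of $L$ to be a union of fibres. Then $\Theta_m$ is
projectable to a bundle of oriented contact elements exactly when
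\begin{equation}\label{basic}
i^I_j\Theta_m=0\quad\text{and}\quad i^I_j\ce_m=0\qquad\text{for }|I|\ge1\,.
\end{equation}
For $m=1$ this always holds~\cite{CS1}, as we also see from
Theorem~\ref{moments}, since $W^I(v_0)=0$ for $|I|\ge1$.

\begin{theorem}\label{proj}
Let $L$ be a homogeneous Lagrangian, and consider the following conditions:
\begin{itemize}
\item[\rm(a)] $L$ has order at most two;
\item[\rm(b)] the Euler-Lagrange form $\ve$ has order at most two;
\item[\rm(c)] $\partial^2L/\partial u^\alpha_I\partial u^\beta_J$ is symmetric in
$\alpha$ and $\beta$ whenever $|I|=|J|=2$.
\end{itemize}
For $m=2$ the fundamental form is projectable if and only if {\rm(a)} and
{\rm(b)} hold. For $m\ge3$ it is projectable if and only if all three conditions
hold.
\end{theorem}

\begin{proof}
Note first that, given (a), condition (c) says that $D^ID^JL=0$ for $|I|=|J|=2$.

Suppose that~(\ref{basic}) holds. Contractions anticommute, and an element of
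$\bigwedge^s\R^{m*}$ with $s\ge1$ is zero if every $\kappa_l$ annihilates it. So
Corollary~\ref{recovery} shows, by descending induction on $q$, that
$i^I_j\Theta_q=0$ and $i^I_j\ce_q=0$ for all $q$ and all $|I|\ge1$. By
Theorem~\ref{moments},
\begin{equation}\label{van}
\sy{W^I(0,v_1,\ldots,v_q)}=0\,,\qquad\sy{W^I(v_0,\ldots,v_q)}=0
\end{equation}
for $q<m$ and $|I|\ge1$.

Take $q=1$ and $|I|=2$, so that $\mu^I=\lambda_0\lambda_1(v_1-v_0)^I$. The first
equation in~(\ref{van}) says that
\[
\Bigl\langle v^J\int_0^1\lambda(1-\lambda)^{|J|-2}e^{-\lambda p\cdot v}\,d\lambda\Bigr\rangle=0
\]
for $|J|=3$. Applying the operators $S^i$ and using Lemma~\ref{rules}, we obtain
the same equation for all $|J|\ge3$. It expresses a positive multiple of $D^JL$
in terms of total derivatives of the $D^ML$ with $|M|>|J|$. By descending
induction $D^JL=0$ for $|J|\ge3$, which is (a). Next,
$W^I(v_0,v_1)=W^I(0,v_1)^+$ and
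$W^I(0,v)|_{p=0}=\frac16v^I\kappa_vd^mt$. Applying $\Eu_\alpha$ to the second
equation in~(\ref{van}) and using Lemma~\ref{plus}, we find that
$D^J\ve_\alpha=0$ for $|J|=3$, which is (b).

If $m\ge3$ we may also take $q=2$. For a covector $\eta$, and with $v_0=0$, a
linear combination of the $\mu^I$ with $|I|=2$ is
\[
\sum_{b=0}^2\lambda_b\bigl(\eta\cdot(v_b-z)\bigr)^2
=\sum_{b=1}^2\lambda_b(1-\lambda_b)(\eta\cdot v_b)^2
-2\lambda_1\lambda_2(\eta\cdot v_1)(\eta\cdot v_2)\,.
\]
By (a), only monomials of degree at most two in each vector contribute to the
first equation in~(\ref{van}), which therefore reduces to
\[
\sy{(\eta\cdot v_1)(\eta\cdot v_2)\,\kappa_{v_1}\kappa_{v_2}d^mt}=0\,.
\]
With $D_{\eta\xi}=\eta_i\xi_jD^{1_i+1_j}$, this says that
$D_{\eta\xi}D_{\eta\zeta}L=0$ for all covectors $\eta,\xi,\zeta$. Set $\xi=\eta$
and differentiate with respect to $\eta$ in the direction $\zeta$. As
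$D_{\eta\zeta}D_{\eta\zeta}=0$, the result is $D_{\eta\eta}D_{\zeta\zeta}L=0$,
which gives (c).

For the converse it is enough, by Theorem~\ref{moments}, to prove~(\ref{van}) for
$q=m-1$. There is nothing to prove when $|I|=1$, so let $|I|\ge2$. Every monomial
$p_Kv_1^{J_1}\cdots v_q^{J_q}$ in $W^I(0,v_1,\ldots,v_q)$ then satisfies
$|J_a|\ge1$ for each $a$, and $\sum_a(|J_a|-1)\ge2$. So either some $|J_a|\ge3$,
or else $m\ge3$ and two of the $|J_a|$ equal $2$. The monomial contributes zero
by (a) in the first case and by (c) in the second, proving the first equation.

By Lemma~\ref{plus}, the second equation is equivalent to
$\sy{W^I(0,v_1,\ldots,v_q)}_\ve=0$. This will follow if $D^J\ve=0$ for $|J|\ge2$.
For $|J|\ge3$ that is (b), and for $|J|=2$ we have
\[
D^J\ve=J!\,\pd{\ve_\alpha}{u^\beta_J}\,du^\beta\wedge du^\alpha\,.
\]
The linearization of a system of Euler-Lagrange expressions is formally
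self-adjoint~\cite[Section~5.4]{Olv}. Here it has order at most two, so its
second-order coefficients $\partial\ve_\alpha/\partial u^\beta_J$ are symmetric
in $\alpha$ and $\beta$. Thus $D^J\ve=0$.
\end{proof}

Condition (c) does not follow from the other two. With $n\ge m+2$, and with
ordinary indices for derivatives, consider the homogeneous Lagrangian
corresponding to
\begin{equation}\label{ex}
(y^1_{11}y^2_{12}-y^1_{12}y^2_{11})\,dx^1\wedge\cdots\wedge dx^m\,.
\end{equation}
This form is the horizontal part of the closed form
$dy^1_1\wedge dy^2_1\wedge dx^3\wedge\cdots\wedge dx^m$, so the Lagrangian is
null and satisfies (a) and (b), but it violates (c). Its fundamental form is
therefore projectable when $m=2$ and not when $m\ge3$.

\section{Discussion}

One reason for interest in the closure property is its connection with
symmetries~\cite{Bet}. All the operators used to construct $\Theta_m$ commute
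with prolonged diffeomorphisms of $E$. By Theorem~\ref{formula} and
Corollary~\ref{recovery}, a homogeneous Lagrangian and its fundamental form
determine each other through such operators, and so do $\ve$ and $d\Theta_m$.
Thus a diffeomorphism of $E$ preserves $L$ if and only if it preserves
$\Theta_m$, and it preserves $\ve$ if and only if it preserves $d\Theta_m$.

Corollary~\ref{recovery} also shows that $(-1)^{m(m-1)/2}\Theta_m$ pulls back to
$L\,d^mt$ along every prolonged immersion, and that $i_Zd\Theta_m$ pulls back to
zero whenever $Z$ is vertical over $E$. For the Lagrangians described in
Theorem~\ref{proj}, the projection of $(-1)^{m(m-1)/2}\Theta_m$ is therefore a
Lepage equivalent with the closure property, defined without a connection or a
fibration.

Theorem~\ref{proj} confirms the conclusion of~\cite{Sau2} that for $m=k=2$ the
fundamental form is not in general projectable: any second-order Lagrangian with
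fourth-order equations, such as the Willmore Lagrangian, is an example. It does,
however, locate the obstruction differently. The corollary to Lemma~13
of~\cite{Sau2} gives part of (c) as a necessary condition when $m=2$, and
example~(\ref{ex}) shows that this needs correction. That condition is derived
there from the vanishing of $d^I_j\Theta_2$ for $|I|=3$. But these Lie
derivatives vanish for every null second-order Lagrangian, including~(\ref{ex}),
because $\Theta_2$ is then closed and is horizontal over
$\mathcal{F}^2_{(2)}E$. For a second-order Lagrangian in two independent
variables the only obstruction is the order of the Euler-Lagrange equations. So
although the closure property and the recovery formula take the same form for
every $m$, projectability does distinguish two independent variables from three
or more.

\end{document}
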